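\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{An Amir--Cambern theorem for Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T:\Lip_0(M)\to\Lip_0(N)$ be an isomorphism between spaces of real Lipschitz functions, with $\|T\|\,\|T^{-1}\|$ close to $1$. Under a connectivity condition on $M$, and with $N$ an arbitrary complete metric space, we
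\begin{enumerate}
\item describe $T$ in terms of a homeomorphism from $M$ onto $N$;
\item show that $N$ is bi-Lipschitz equivalent to $M$, with distortion close to $1$, when $M$ is a dual Banach space of dimension at least two.
\end{enumerate}
The bounds do not depend on the dimension. We also obtain a universal $\eps_0>0$ such that two complete connected Riemannian manifolds of dimension at least two are homeomorphic as soon as the Banach--Mazur distance between their Lipschitz spaces is less than $1+\eps_0$.
\end{abstract}

\maketitle

\section{Introduction}

By the Banach--Stone theorem, a compact space $K$ can be recovered from the isometry class of $C(K)$. Amir \cite{Am} and Cambern \cite{Ca} proved that an isomorphism with $\|T\|\,\|T^{-1}\|<2$ is already enough (see \cite{Ja} for the theory that grew from this). For Lipschitz spaces there is a long list of Banach--Stone theorems. It is also known that general isomorphisms lose the topology: $\Lip_0(\R^n)$ is isomorphic to the Lipschitz space of a ball \cite{Ka}, and even to $\Lip_0(\mathbb{Z}^n)$ \cite{CCD}. Three questions arise about the isomorphisms that are close to being isometric:
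\begin{enumerate}
\item\label{q1} What form do they take?
\item\label{q2} How much of the base space do they determine?
\item\label{q3} Is there a bound on $\|T\|\,\|T^{-1}\|$ that works for all the classical base spaces at once?
\end{enumerate}

The earlier work known to us concerns exact isometries. Mayer-Wolf \cite{MW} treated H\"older metrics on compact spaces, and Weaver \cite{We} treated $1$-connected spaces for the norm $\max\{\|\cdot\|_\infty,L(\cdot)\}$. For that norm, Araujo and Dubarbie \cite{AD} described all surjective isometries over arbitrary metric spaces, allowing values in strictly convex spaces. They found that the isometries which are not weighted composition maps come from one special configuration in the base space.

For the norm $L(\cdot)$ alone, Alexander, Fradelizi, Garc\'{\i}a-Lirola and Zvavitch \cite{AFGZ} settled the case of finite metric spaces by graph theory. C\'uth, Doucha and Titkos \cite{CDT} extended this to spaces whose free space has sufficiently many preserved extreme points, and brought out the role of $3$-connectedness. Further rigid examples, with truncated metrics, are due to C\'uth and Kalenda \cite{CK}. The recent theorem of Aliaga, C\'uth and Vico \cite{ACV} on uniqueness of preduals shows that all these isometries are weak$^*$ continuous.

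Arguments based on distinguished points of the unit ball cannot be perturbed to answer our questions for spaces such as $\R^2$. Over a length space, $\Lip_0(M)$ has the Daugavet property \cite{GPR}, so every weak$^*$ slice of its dual ball has diameter $2$. Besides, an isomorphism with small bound need not be weak$^*$ continuous.

Here we answer (\ref{q1}), (\ref{q2}) and (\ref{q3}) for a class of spaces that includes the Banach spaces, convex bodies and compact manifolds of dimension at least two. The answer to (\ref{q1}) is Theorem~\ref{main}: the difference quotients of $Tf$ are uniformly close to those of $f$, transported by a quasisymmetric homeomorphism. Only completeness is required of the second space. For (\ref{q2}), Theorem~\ref{banach} improves the homeomorphism to a bi-Lipschitz equivalence when the first space is a dual Banach space. Theorem~\ref{local} and Corollary~\ref{manifolds} answer (\ref{q3}), also for the norm used in \cite{AD}. To our knowledge, these are the first theorems of Amir--Cambern type for Lipschitz spaces over such base spaces.

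The key step is Theorem~\ref{theta}. Its model is Whitney's recovery of a $3$-connected graph from its cycles \cite{Wh}, which also underlies \cite{AFGZ, CDT}. In our setting there are no edges to start from. We use duality to carry a closed curve of $M$ to a closed chain in $N$, cut out a well-behaved arc of this chain, and use a third curve in $M$ to single out two of its points.

\section{Preliminaries and notation}

Scalars are real, and metric spaces have at least two points. All metrics are denoted by $d$, and $L(f)$ is the Lipschitz number of $f$. We regard $\Lip_0(M)$ as the space of Lipschitz functions on $M$ modulo constants, normed by $L$. The space of bounded Lipschitz functions with the norm $\max\{\|\cdot\|_\infty,L(\cdot)\}$ is $\Lip(M)$. We use McShane's extension theorem freely, also for pseudometrics.

For $x,y\in M$, let $[x,y]\in\Lip_0(M)^*$ be the functional $f\mapsto f(y)-f(x)$. It has norm $d(x,y)$. For $x\neq y$, the functional $m_{x,y}:=[x,y]/d(x,y)$ is called a \emph{molecule}. The closed span of the molecules is the free space $\F(M)$, whose dual is $\Lip_0(M)$. Given $U\subset M$ and $z\in\Lip_0(M)^*$, we put
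$$|z|_U:=\sup\{z(f): L(f)\le1,\ f\text{ constant on }U\}.$$
This is a seminorm, it is at most $\|z\|$, and it decreases as $U$ grows.

\begin{remark}\label{bump}
Suppose that $x_k,y_k\to x$ and $x_k',y_k'\to x'\neq x$. Then
$$\|m_{x_k,y_k}\pm m_{x_k',y_k'}\|\ge1$$
for large $k$, as we see by testing on $\min\{d(\cdot,x_k),d(x_k,y_k)\}$.
\end{remark}

An \emph{$\eps$-isomorphism} is a linear bijection $T$ with $\|T\|,\|T^{-1}\|\le1+\eps$. We always take $0<\eps\le 1$. Any isomorphism with $\|T\|\,\|T^{-1}\|\le(1+\eps)^2$ has a multiple of this kind. For $0<\delta<1$ and $t>0$, let
$$\eta_\delta(t):=(1+\delta)\max\{t^{1-\delta},t^{1+\delta}\}.$$

\begin{definition}\label{standard}
An operator $T:\Lip_0(M)\to\Lip_0(N)$ is \emph{$\delta$-standard} if there are a sign $\sigma\in\{-1,1\}$ and a homeomorphism $\varphi$ from $M$ onto $N$ such that
\begin{equation}\label{form}
\left|\frac{Tf(\varphi y)-Tf(\varphi x)}{d(\varphi x,\varphi y)}-\sigma\,\frac{f(y)-f(x)}{d(x,y)}\right|\le\delta L(f)
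\end{equation}
and
\begin{equation}\label{qs}
\frac{d(\varphi x,\varphi y)}{d(\varphi x,\varphi z)}\le\eta_\delta\left(\frac{d(x,y)}{d(x,z)}\right)
\end{equation}
for all $f\in\Lip_0(M)$ and all $x\in M$, $y,z\in M\setminus\{x\}$.
\end{definition}

Inequality (\ref{form}) says that $\|T^*m_{\varphi x,\varphi y}-\sigma m_{x,y}\|\le\delta$, and (\ref{qs}) says that $\varphi$ is $\eta_\delta$-quasisymmetric in the sense of \cite{TV}. For $\delta=0$ they would mean that $\varphi$ is a similarity and $Tf$ is a constant multiple of $f\circ\varphi^{-1}$.

\begin{definition}\label{deftheta}
Let $K\ge1$. A \emph{$K$-theta} joining two distinct points $p,q\in M$ consists of three curves $\gamma_1,\gamma_2,\gamma_3$ with endpoints $p$ and $q$, parametrized by arc length, such that
\begin{enumerate}
\item $|s-t|\le K\,d(\gamma_j(s),\gamma_j(t))$ for all $j,s,t$;
\item $d(u,\{p,q\})\le K\,d(u,v)$ whenever $u$ and $v$ lie on different curves.
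\end{enumerate}
The space $M$ is \emph{$K$-triconnected} if any two distinct points of $M$ are joined by a $K$-theta.
\end{definition}

A bi-Lipschitz map of distortion $D$ turns a $K$-theta into a $DK$-theta.

\begin{lemma}\label{examples}
Let $X$ be a normed space with $\dim X\ge2$. A bounded convex set $\Omega\subset X$ containing a closed ball of radius $c\diam\Omega$ is $K$-triconnected, where $K$ depends only on $c>0$. The space $X$ itself is $K$-triconnected for an absolute constant $K$.
\end{lemma}

\begin{proof}
Let $p,q\in\Omega$ be distinct. We may assume that $p=-q$ and $\|p-q\|=1$. Shrinking the given ball towards $0$, we find in $\Omega$ a closed ball of radius $c$ whose centre has norm at most $1$. It contains a point $z$ with $\|z\|\le2$ and $\dist(z,\R q)\ge c$. The distortion of $(s,t)\mapsto sq+tz$ is bounded in terms of $c$. This map sends into $\Omega$ the plane theta formed by the segment from $(-1,0)$ to $(1,0)$ and the two broken lines through $(0,1/2)$ and $(0,1)$. For $X$, use its balls.
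\end{proof}

A compact connected Riemannian manifold of dimension at least two, without boundary, is also $K$-triconnected for some $K$. Indeed, by compactness there are finitely many smoothly embedded balls such that any two points lie in one of them.

\section{Main results}

We begin with the form of an $\eps$-isomorphism. Theorems~\ref{main} and~\ref{local} are proved in Section~\ref{points}, and Theorem~\ref{banach} in Section~\ref{linear}.

\begin{theorem}\label{main}
For every $K\ge1$ and $\delta\in(0,1)$ there is $\eps>0$ with the following property. If $M$ and $N$ are complete metric spaces and $M$ is $K$-triconnected, then every $\eps$-isomorphism $T:\Lip_0(M)\to\Lip_0(N)$ is $\delta$-standard.
\end{theorem}

For a Banach space, the metric itself can be recovered.

\begin{theorem}\label{banach}
For every $\delta\in(0,1)$ there is $\eps>0$ with the following property. Let $X$ be a Banach space with $\dim X\ge2$, let $N$ be a complete metric space, and let $T:\Lip_0(X)\to\Lip_0(N)$ be an $\eps$-isomorphism. Suppose that one of the following holds:
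\begin{enumerate}
\item $X$ is a dual space (for instance, $X$ is reflexive);
\item $T$ is weak$^*$-to-weak$^*$ continuous.
\end{enumerate}
Then there is a bijection $\Lambda:N\to X$ such that
$$(1-\delta)\,d(u,v)\le\|\Lambda u-\Lambda v\|\le(1+\delta)\,d(u,v)\qquad(u,v\in N).$$
\end{theorem}

The second case covers the adjoint of every $\eps$-isomorphism from $\F(N)$ onto $\F(X)$. Conversely, a bi-Lipschitz bijection of distortion $D$ induces an isomorphism of the free spaces with $\|T\|\,\|T^{-1}\|\le D$. So $\F(N)$ is close to $\F(X)$ in the Banach--Mazur distance if and only if $N$ is close to $X$ in the Lipschitz distance. Differentiating $\Lambda$ and $\Lambda^{-1}$ by Rademacher's theorem gives the following.

\begin{corollary}\label{fd}
Let $\delta$ and $\eps$ be as in Theorem~\ref{banach}, and let $X,Y$ be Banach spaces with $2\le\dim X<\infty$. If there is an $\eps$-isomorphism between $\Lip_0(X)$ and $\Lip_0(Y)$, then $\dim Y=\dim X$, and the Banach--Mazur distance between $X$ and $Y$ is at most $(1+\delta)/(1-\delta)$.
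\end{corollary}

In infinite dimensions no linear conclusion of this kind is possible, since Tanaka \cite{Ta} has constructed nonisomorphic separable Banach spaces at Lipschitz distance one.

When we have information on both base spaces, local information is enough.

\begin{theorem}\label{local}
For every $K\ge1$ there is $\eps>0$ with the following property. Let $M$ and $N$ be complete metric spaces in which every nonisolated point has a $K$-triconnected neighbourhood. If there is an $\eps$-isomorphism from $\Lip_0(M)$ onto $\Lip_0(N)$, then the sets of nonisolated points of $M$ and $N$ are homeomorphic.
\end{theorem}

\begin{corollary}\label{manifolds}
There is an absolute constant $\eps_0>0$ such that the following holds. Let $M$ and $N$ be complete connected Riemannian manifolds of dimension at least two, with or without boundary. If the Banach--Mazur distance between $\Lip_0(M)$ and $\Lip_0(N)$, or between $\Lip(M)$ and $\Lip(N)$, is less than $1+\eps_0$, then $M$ and $N$ are homeomorphic.
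\end{corollary}

\begin{proof}
Every point has arbitrarily small neighbourhoods that are bi-Lipschitz equivalent, with distortion at most $2$, to a Euclidean ball or half-ball. By Lemma~\ref{examples}, Theorem~\ref{local} applies with an absolute $K$. For the second norm, recall that $\Lip(M)$ is isometric to $\Lip_0(M^+)$, where $M^+$ is $M$ with the metric $\min\{d,2\}$ and with one more point at distance $1$ from all the others \cite[Section 1.7]{We}. Apply Theorem~\ref{local} to $M^+$ and $N^+$.
\end{proof}

All of this rests on the next result, in which nothing is assumed about $N$ and only three curves of $M$ are used. It is proved in Section~\ref{core}.

\begin{theorem}\label{theta}
Let $M$ and $N$ be metric spaces and let $T:\Lip_0(M)\to\Lip_0(N)$ be an $\eps$-isomorphism. If $p,q\in M$ are joined by a $K$-theta, then there are distinct $u,v\in N$ with
$$\|T^*m_{u,v}-m_{p,q}\|\le C\eps^{1/4},$$
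where $C$ depends only on $K$.
\end{theorem}

The following examples explain the hypotheses and the shape of the conclusions.

\begin{example}
Dimension one must be excluded, since $\Lip_0(\R)$ and $\Lip_0([0,1])$ are both isometric to $L_\infty[0,1]$. Two curves cannot replace three in Theorem~\ref{theta}. Indeed, differentiation identifies the Lipschitz space of a circle, with its arc length metric, with the functions of mean zero in $L_\infty$. Exchanging two distant arcs of equal length gives an isometry whose adjoint splits some short molecules into two distant halves.
\end{example}

\begin{example}
In Theorem~\ref{main}, $\varphi$ need not be bi-Lipschitz. On a Banach space $X$ with $\dim X\ge2$, let $\rho(y):=\|y\|^\alpha y$ with $\alpha>0$ small, and put $Tf(y):=\|y\|^{-\alpha}f(\rho(y))$ for $f$ with $f(0)=0$. For $y,y'\neq0$,
$$T^*[y,y']=\|y'\|^{-\alpha}[\rho(y),\rho(y')]+(\|y'\|^{-\alpha}-\|y\|^{-\alpha})[0,\rho(y)].$$
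As $y'\to y$, the two terms have norms at most $(1+\alpha+o(1))\|y-y'\|$ and $(\alpha+o(1))\|y-y'\|$. The inverse of $T$ has the same form, with exponent $-\alpha/(1+\alpha)$. Thus $T$ is a $2\alpha$-isomorphism, and the test in Remark~\ref{bump} shows that $\varphi=\rho^{-1}$.
\end{example}

\begin{example}
Let $M$ be the flat cylinder $\R\times(\R/2\pi\mathbb{Z})$. Let $N$ be the same manifold with the metric $e^{2u(t)}(dt^2+d\theta^2)$, where $|u'|\le\alpha$. Write $\bar f(t)$ for the mean of $f(t,\cdot)$, and put
$$Tf:=e^{u}(f-\bar f)+\int_0^te^{u(s)}\bar f'(s)\,ds.$$
The differential of $Tf$ is $e^u\,df+u'e^u(f-\bar f)\,dt$, and $T^{-1}$ is given by the same formula with $-u$. Hence $T$ is a $\pi\alpha$-isomorphism.

For $u=\alpha\sqrt{1+t^2}$, the surface $N$ is complete and has quadratic area growth. So ``homeomorphic'' cannot be improved to ``bi-Lipschitz equivalent'' in Corollary~\ref{manifolds}. For $u=\alpha t$, the completion of $N$ is a thin cone, homeomorphic to the plane. So the hypothesis on $N$ cannot be dropped in Theorem~\ref{local}.
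\end{example}

\begin{remark}
Lemma~\ref{models} below is proved by compactness, so we obtain no numerical value for $\eps_0$. We do not know whether Theorem~\ref{banach} remains true when both of its alternative hypotheses fail. Theorem~\ref{main} still applies in that case.
\end{remark}

\section{The case when two points are joined by a theta}\label{core}

Throughout this section $T$, $p$, $q$ and $K$ are as in Theorem~\ref{theta}, and $C$ denotes positive constants that depend only on $K$. We rescale $M$ so that $d(p,q)=1$, and write
$$m:=[p,q],\qquad\lambda:=1+\eps,\qquad\alpha:=\eps^{1/4}.$$
We may assume that $\alpha$ is small in terms of $K$, since otherwise any $u\ne v$ will do. We orient $\gamma_1$ and $\gamma_3$ from $p$ to $q$, and $\gamma_2$ from $q$ to $p$. Each of them has length between $1$ and $K$.

We first attach to the three curves some functions which are almost normed only by functionals that lie along the curves.

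\begin{lemma}\label{colours}
For $j=1,2,3$ there are
\begin{itemize}
\item a polygon inscribed in $\gamma_j$, going from its initial point to its final point, with sides $(a_i,b_i)$, $i\in I_j$ (the sets $I_j$ being finite and disjoint),
\item functions $f_i$ with $L(f_i)\le1$, $i\in I_j$,
\item a set $U_j$ containing $p$ and $q$, and a function $H_j$ with $L(H_j)\le3K$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{i\in I_j}\bigl(d(a_i,b_i)-[a_i,b_i](f_i)\bigr)\le\eps$.
\item[(b)] For $i\in I_j$ and $z\in\Lip_0(M)^*$,
$$|z|_{U_j}\le4\bigl(\|z\|-z(f_i)\bigr),\qquad\|z\|-z(H_j)\le C\bigl(\|z\|-z(f_i)\bigr).$$
\item[(c)] The increment of $H_j$ from the initial to the final point of $\gamma_j$ lies in $[0,K]$.
\item[(d)] $d(u,\{p,q\})\le4K\,d(u,v)$ whenever $u\in U_j$, $v\in U_{j'}$ and $j\neq j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_j$ have length $\ell$. Choose $0=t_0<\dots<t_n=\ell$ such that the points $y_k:=\gamma(t_k)$ satisfy $\sum_kd(y_k,y_{k+1})\ge\ell-\eps$. Take $\rho>0$, the same for the three curves, with $3(n+1)\rho\le\eps/2$. Refine the partition to have mesh at most $s:=\rho/(8K^2)$. The refined partition gives the polygon. Let $\tau_i$ be the parameter of $a_i$, and $s_i:=d(a_i,b_i)\le s$.

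Call $i$ \emph{inner} if $|\tau_i-t_k|\ge\rho$ for all $k$. The remaining sides have total length at most $\eps/2$, and for them we put $f_i:=0$. If $i$ is inner and $t_k<\tau_i<t_{k+1}$, let $B_i$ be the closed ball with centre $a_i$ and radius $2s_i$, and put
$$g_i:=\min\{d(\cdot,a_i),s_i\},\qquad h_k:=d(\cdot,y_k),\qquad f_i:=\tfrac12(g_i+h_k).$$
Let $U_j$ be the union of $\{p,q\}$ and the balls $B_i$.

We have $[a_i,b_i](g_i)=s_i$. The nonnegative numbers $s_i-[a_i,b_i](h_k)$, taken over all sides of the polygon, add up to at most $\ell-\sum_kd(y_k,y_{k+1})\le\eps$. This proves (a).

Put $c_k:=\sum_{l<k}d(y_l,y_{l+1})$. Define $H_j(y_0):=0$, $H_j(y_n):=c_n$, and $H_j:=c_k+h_k$ on $B_i$ when $t_k<\tau_i<t_{k+1}$. Give a point of $B_i$ the parameter $\tau_i$, and give $y_0,y_n$ the parameters $0,\ell$. Suppose that $u,v\in U_j$ have parameters $\tau<\tau'$ which do not lie in the same interval $(t_k,t_{k+1})$. Then $\tau'-\tau\ge\rho$, and the triangle inequality gives
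$$|H_j(v)-H_j(u)|\le\tau'-\tau+4s,\qquad d(u,v)\ge\frac{\tau'-\tau}{K}-4s\ge\frac{\tau'-\tau}{2K}.$$
So $H_j$ is well defined and $3K$-Lipschitz on $U_j$. We extend it to $M$. Property (c) is clear.

Property (b) is immediate when $f_i=0$, so let $i$ be inner. We claim that $L(g_i+f/2)\le1$ whenever $L(f)\le1$ and $f$ is constant on $B_i$. One of the two summands has zero increment between $u$ and $v$ unless, up to order, $d(u,a_i)<s_i$ and $v\notin B_i$. In that case
$$|g_i(v)-g_i(u)|=s_i-d(u,a_i)\le d(u,v)/2,$$
and the claim follows. Therefore $|z|_{B_i}\le2(\|z\|-z(g_i))$. Both $\|z\|-z(g_i)$ and $\|z\|-z(h_k)$ are at most $2(\|z\|-z(f_i))$. This gives the first inequality in (b). The second follows because $H_j-h_k$ is constant on $B_i$, so that $z(h_k)-z(H_j)\le(3K+1)|z|_{B_i}$.

In (d) we may assume that $u\in B_i$ and $v\in B_{i'}$. Then $r:=d(a_i,\{p,q\})\ge\rho/K=8Ks$. Hence $d(u,v)\ge r/K-4s\ge r/(2K)$, while $d(u,\{p,q\})\le2r$.
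\end{proof}

\begin{lemma}\label{separation}
Let $U$ be one of the sets $U_j$, and let $U'$ be the union of the other two. For every $z\in\Lip_0(M)^*$,
$$\dist(z,\R m)\le C\bigl(|z|_U+|z|_{U'}\bigr).$$
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it is enough to estimate $z(f)$ when $L(f)\le1$ and $f(p)=f(q)=0$. By (d), the function equal to $f$ on $U$ and to $0$ on $U'$ is $4K$-Lipschitz. Extend it to a function $f'$ on $M$. Then $f'$ vanishes on $U'$ and $f-f'$ vanishes on $U$.
\end{proof}

We now move to $N$. A \emph{step} is a triple $e=(u,v,i)$, where $u,v\in N$ are distinct and $i\in I_1\cup I_2$. Its \emph{length} is $|e|:=d(u,v)$. Putting $z_e:=T^*[u,v]$, its \emph{defect} is
$$\df(e):=\lambda|e|-z_e(f_i)\ge\|z_e\|-z_e(f_i)\ge0.$$
A \emph{chain} $P$ is a nonempty finite sequence of steps, each starting where the previous one ends. Its length $|P|$ and defect $\df(P)$ are the sums of those of its steps. We write $\gap(P)$ for the distance between its first and last points, and call $P$ \emph{closed} if $\gap(P)=0$. Finally, $\omega(P)\in\F(N)$ is the sum of $[u,v]$ over the steps $(u,v,i)$ of $P$ with $i\in I_1$.

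The next proof is the classical construction of a potential in the absence of negative cycles.

\begin{lemma}\label{cycle}
There is a closed chain $\Gamma$ with $\df(\Gamma)\le5\eps|\Gamma|$.
\end{lemma}

\begin{proof}
Suppose not, and give each step the cost $\df(e)-5\eps|e|$. Fix $o\in N$, and let $h(v)$ be the infimum of the costs of the chains from $o$ to $v$. This is finite, since closed chains have positive cost. For all $u\neq v$ and $i\in I_1\cup I_2$,
$$h(v)-h(u)\le(1-4\eps)\,d(u,v)-\bigl(Tf_i(v)-Tf_i(u)\bigr).$$
Thus $L(h+Tf_i)\le1-4\eps$, and $L(T^{-1}h+f_i)\le\lambda(1-4\eps)<1-\eps$. The polygons indexed by $I_1$ and $I_2$ form a closed polygon, of length $\ell\ge2$. Adding over its sides, the increments of $T^{-1}h$ cancel, and (a) gives
$$\ell-2\eps\le\sum_{i\in I_1\cup I_2}[a_i,b_i](T^{-1}h+f_i)<(1-\eps)\ell.$$
This is impossible.
\end{proof}

\begin{lemma}\label{unique}
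If a chain $P$ satisfies $\df(P)+\gap(P)\le2\alpha|P|$, then there is a number $t(P)\ge|P|/C$ such that
$$\|T^*\omega(P)-t(P)m\|\le C\alpha\,t(P).$$
\end{lemma}

\begin{proof}
For $j=1,2$, let $z_j$ be the sum of the $z_e$ over the steps of $P$ with index in $I_j$. Then $z_1=T^*\omega(P)$ and $\|z_1+z_2\|\le\lambda\gap(P)$. By (b), $|z_j|_{U_j}\le4\df(P)$. Hence both $|z_1|_{U_1}$ and $|z_1|_{U_2}$ are at most $C\alpha|P|$. By Lemma~\ref{separation} there is $t\in\R$ with
$$\|z_1-tm\|+\|z_2+tm\|\le C\alpha|P|.$$
The second inequality in (b) now gives
$$\frac{|P|}{\lambda}\le\sum_{e\in P}\|z_e\|\le z_1(H_1)+z_2(H_2)+C\df(P)\le t\bigl(m(H_1)-m(H_2)\bigr)+C\alpha|P|.$$
By (c), $0\le m(H_1)-m(H_2)\le2K$. As $\alpha$ is small, $t\ge|P|/(8K)$.
\end{proof}

The chain $\Gamma$ may come back near itself many times and at many scales. In the next lemma we extract an arc that does not.

\begin{lemma}\label{arc}
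There are a finite set $A\subset N$ with at least two points and a linear combination $\omega$ of the functionals $[u,v]$, $u,v\in A$, such that
\begin{enumerate}
\item $\|T^*\omega-m\|\le C\alpha$;
\item $|T^*m_{u,v}|_{U_1\cup U_2}\le4\alpha$ for all distinct $u,v\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{cycle}. An \emph{arc} is a chain formed by cyclically consecutive steps of $\Gamma$, going round at most once. Call an arc $P$ \emph{returning} if $\gap(P)\le\alpha|P|$. Among the returning arcs with $\df(P)\le\alpha|P|$, one of which is $\Gamma$, let $Z$ be a shortest one. Put $D:=|Z|$.

\medskip
\emph{Step 1. There is a returning arc $P_0$ with $|P_0|\ge D$ and $\df(P_0)\le C\alpha^3D$.}

Let $o$ be the first point of $Z$. Choose $h$ with $L(h)\le1$, $h(o)=0$ and $\omega(Z)(h)=\|\omega(Z)\|$. Truncate $h$ from above by $(2D-d(\cdot,o))^+$ and from below by its negative. This does not change $h$ at the points of $Z$. Now $|h|\le D$, and $h$ vanishes outside the open ball $B$ with centre $o$ and radius $2D$.

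By Lemma~\ref{unique}, $\omega(\Gamma)/t(\Gamma)$ and $\omega(Z)/t(Z)$ are both within $C\alpha$ of $(T^*)^{-1}m$, which has norm at least $1/2$. Consequently
$$\omega(\Gamma)(h)\ge t(\Gamma)/4\ge|\Gamma|/C.$$
So the variation of $h$ along $\Gamma$, that is, the sum of $|h(v)-h(u)|$ over its steps, is at least $|\Gamma|/C$.

Between two consecutive visits of $\Gamma$ to $B$, the variation is at most $2D$. Start at a point of $\Gamma$ in $B$ and cut off successive arcs, ending each at the first visit to $B$ at which its variation is at least $4D/\alpha$. After one turn we have $n\ge0$ such arcs, each of variation at most $6D/\alpha$, and a remainder of variation less than $4D/\alpha$. Hence
$$|\Gamma|\le C(n+1)D/\alpha.$$
Each of the $n$ arcs has length at least $4D/\alpha$ and gap at most $4D$, so it is returning. If $n\ge1$, let $P_0$ be one of smallest defect; then $\df(P_0)\le5\eps|\Gamma|/n\le C\alpha^3D$. If $n=0$, take $P_0:=\Gamma$.

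\medskip
\emph{Step 2. Choice of the arc.}

From now on $P_0$ is regarded as a sequence with a first and a last step. Call a step of $P_0$ \emph{bad} if it belongs to a subarc $Q$ of $P_0$ with $\df(Q)>\alpha^2|Q|$, and \emph{good} otherwise. The bad steps can be covered by such subarcs with overlap at most two. So their total length is at most
\begin{equation}\label{bad}
2\df(P_0)/\alpha^2\le C\alpha D.
\end{equation}
In particular $P_0$ contains a good step. Let $P$ be minimal for inclusion among the returning subarcs of $P_0$ that contain a good step. Then $\df(P)\le\alpha^2|P|$, so $|P|\ge D$ by the choice of $Z$.

Let $e_1,\dots,e_k$ be the good steps of $P$, in order, and let $u_1,\dots,u_k$ be their initial points. Put $A:=\{u_1,\dots,u_k\}$. For $j<l$, consider the subarc $Q$ that begins with $e_j$ and stops just before $e_l$. It goes from $u_j$ to $u_l$, contains a good step, and is a proper subarc of $P$. Therefore it is not returning, and
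$$\df(Q)\le\alpha^2|Q|<\alpha\,d(u_j,u_l).$$
Adding the first inequality in (b) over the steps of $Q$, we obtain
$$|T^*[u_j,u_l]|_{U_1\cup U_2}\le4\alpha\,d(u_j,u_l),$$
which is (2).

Put $u_{k+1}:=u_1$, and let $\omega'$ be the sum of $[u_j,u_{j+1}]$ over those $j$ for which $e_j$ has index in $I_1$. To pass from $\omega(P)$ to $\omega'$ we delete the bad steps, and move the final point of each $e_j$ to $u_{j+1}$. The moves run along bad steps and, for $j=k$, across the gap of $P$. By (\ref{bad}),
$$\|\omega'-\omega(P)\|\le C\alpha D+\gap(P)\le C\alpha|P|.$$
By Lemma~\ref{unique}, $\omega:=\omega'/t(P)$ satisfies (1). In particular $\omega\neq0$, so $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theta}]
We now use the third curve. For $u,v\in N$ let
$$c(u,v):=\min_{i\in I_3}\bigl(\lambda\,d(u,v)-|Tf_i(v)-Tf_i(u)|\bigr)\ge0.$$
Let $\varrho(u,v)$ be the infimum of $\sum_kc(v_k,v_{k+1})$ over all finite sequences going from $u$ to $v$. This is a pseudometric on $N$. Applying (b) to $\pm T^*[v_k,v_{k+1}]$ and adding, we get
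\begin{equation}\label{third}
|T^*[u,v]|_{U_3}\le4\varrho(u,v).
\end{equation}

Take $A$ and $\omega$ from Lemma~\ref{arc}. Let $\theta$ be the minimum of $\varrho(u,v)/d(u,v)$ over distinct $u,v\in A$. We claim that $\theta\le C\alpha$.

Choose $h_0$ with $L(h_0)\le1$ and $\omega(h_0)=\|\omega\|\ge1/4$. The restriction of $\theta h_0$ to $A$ is $1$-Lipschitz for $\varrho$. Extend it to a function $h$ on $N$ that is $1$-Lipschitz for $\varrho$. Since $\varrho\le c$, we have $L(h\pm Tf_i)\le\lambda$ for all $i\in I_3$. So $g:=T^{-1}h$ satisfies $L(g\pm f_i)\le\lambda^2$. It follows that $L(g)\le\lambda^2$ and
$$|[a_i,b_i](g)|\le\lambda^2d(a_i,b_i)-[a_i,b_i](f_i)\qquad(i\in I_3).$$
Adding and using (a), we find $|m(g)|\le(\lambda^2-1)K+\eps\le C\eps$. Therefore
$$\theta\|\omega\|=\omega(h)=(T^*\omega)(g)\le|m(g)|+C\alpha\le C\alpha,$$
which proves the claim.

Let $u,v\in A$ attain the minimum, and put $z:=T^*m_{u,v}$. Then $|z|_{U_3}\le C\alpha$ by (\ref{third}), and $|z|_{U_1\cup U_2}\le4\alpha$ by Lemma~\ref{arc}. By Lemma~\ref{separation}, $\|z-tm\|\le C\alpha$ for some $t\in\R$. Since $1/\lambda\le\|z\|\le\lambda$, the number $|t|$ is within $C\alpha$ of $1$. It remains to exchange $u$ and $v$ if $t<0$.
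\end{proof}

\section{The passage from molecules to points}\label{points}

In this section $T:\Lip_0(M)\to\Lip_0(N)$ is an isomorphism, $S:=(T^*)^{-1}$, and $C$ denotes absolute constants. A set $V\subset M$ is called \emph{$\eta$-rigid} if, for all distinct $x,y\in V$, the functional $Sm_{x,y}$ is within $\eta$ of a molecule. By Theorem~\ref{theta}, every $K$-triconnected subset of $M$ is $\eta$-rigid as soon as $T$ is an $\eps$-isomorphism with $\eps$ small in terms of $K$ and $\eta$.

A \emph{$\beta$-model} of a finite set $A\subset M$ is a pair $(w,n)$, where $w\in\R\setminus\{0\}$ and $n:A\to N$, such that
$$\|S[x,y]-w[n(x),n(y)]\|\le\beta\diam A\qquad(x,y\in A).$$

\begin{lemma}\label{models}
For every $\beta>0$ there is $\eta>0$ such that, if $T$ is an $\eta$-isomorphism, then every $\eta$-rigid set with between two and five points has a $\beta$-model.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $(M,N,T,A)$ with $\beta$ fixed and $\eta\to0$. Limits refer to this sequence, and we pass to subsequences freely. Rescale $M$ so that $\diam A=1$. We may assume that $A=\{x_1,\dots,x_k\}$ with $k$ fixed, and that all the distances $d(x_i,x_j)$ converge. Identifying points whose distance tends to $0$ changes the errors by $o(1)$, so we may also assume that these limits are positive. For $k=2$ rigidity provides the model, so let $k\ge3$. Testing on functions that vanish at all points of $A$ but one, we find $c>0$ such that
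\begin{equation}\label{indep}
\Bigl\|\sum_{j=2}^ka_jS[x_1,x_j]\Bigr\|\ge c\max_j|a_j|\qquad(a_j\in\R).
\end{equation}

For $i<j$, rigidity gives $S[x_i,x_j]=w_{ij}[u_{ij},v_{ij}]+o(1)$, where $w_{ij}\,d(u_{ij},v_{ij})=d(x_i,x_j)$. Rescale $N$ so that the largest of the numbers $d(u_{ij},v_{ij})$ is $1$. Assume that all distances between the points $u_{ij},v_{ij}$ converge in $[0,\infty]$. Group these points into clusters, two of them being in the same cluster when their distance tends to $0$, and choose a representative in each cluster.

Call the pair $\{i,j\}$ \emph{long} if $u_{ij}$ and $v_{ij}$ lie in different clusters. In that case $w_{ij}$ has a finite positive limit. Replacing $w_{ij}$ by this limit, and the two points by their representatives, we get
$$S[x_i,x_j]=\mu_{ij}+o(1).$$
Here $\mu_{ij}$ is a fixed signed measure on the set of clusters, with two atoms and total mass zero. Put $\mu_{ij}:=0$ for the pairs that are not long, and $\mu_{ji}:=-\mu_{ij}$.

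The indicator of a cluster extends to a function on $N$ whose Lipschitz number stays bounded. Evaluating the identity $S[x_i,x_j]+S[x_j,x_l]+S[x_l,x_i]=0$ on these functions, we obtain
$$\mu_{ij}+\mu_{jl}+\mu_{li}=0.$$
So a triangle cannot have exactly one long side. It cannot have exactly two either, since the image under $S$ of the third side would then be $o(1)$. As some pair is long, all pairs are long.

By (\ref{indep}), the measures $\mu_{12},\dots,\mu_{1k}$ are linearly independent. Each of them, and the difference of any two, has exactly two atoms. Hence any two share exactly one atom, and give it the same mass. Edges that meet pairwise form a star or a triangle, and a triangle would give a linear dependence. So $\mu_{1j}=w[n_1,n_j]$ for some $w\neq0$ and representatives $n_1,\dots,n_k$. This is a model with error $o(1)$, a contradiction.
\end{proof}

A three-point set $\Delta\subset M$ is \emph{fat} if its three distances are at least $\frac13\diam\Delta$. Two fat triples are \emph{neighbours at $x$} if both contain $x$ and their diameters differ by a factor of at most $4$.

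\begin{lemma}\label{compare}
Let $\beta<1/200$ and $\|T\|,\|T^{-1}\|\le2$. Let $\Delta$ and $\Delta'$ be neighbours at $x$, with $\beta$-models $(w,n)$ and $(w',n')$, and suppose that $\Delta\cup\Delta'$ has a $\beta$-model. Then
$$|w'/w-1|\le C\beta,\qquad|w|\,d(n(x),n'(x))\le C\beta\diam\Delta.$$
\end{lemma}

\begin{proof}
A $\beta$-model of the union restricts to a $5\beta$-model of each triple. So it is enough to compare two $5\beta$-models $(w,n)$ and $(w',n')$ of one fat triple $\{x,y,z\}$, of diameter $r$. We may assume that $|w'|\le|w|$. In each of the two models the three points are at mutual distances at least $2\rho$, where $\rho:=r/(16|w|)$. Testing on $b:=(\rho-d(\cdot,n(x)))^+$ gives
$$\bigl|w\rho-w'\bigl(b(n'(x))-b(n'(y))\bigr)\bigr|\le10\beta r<|w|\rho,$$
and the same with $z$ in place of $y$. The function $b$ is nonzero at no more than one of the points $n'(x),n'(y),n'(z)$. The two inequalities force it to be nonzero at $n'(x)$. Hence $w$ and $w'$ have the same sign, and
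$$(|w|-|w'|)\rho+|w'|\,d(n(x),n'(x))\le10\beta r.$$
Both estimates follow.
\end{proof}

\begin{proposition}\label{map}
For every $\delta\in(0,1)$ there is $\eta>0$ with the following property. Suppose that $N$ is complete, that $T$ is an $\eta$-isomorphism, and that $V\subset M$ is a connected $\eta$-rigid set with more than one point. Then there are a sign $\sigma$ and a continuous injection $\varphi:V\to N$ satisfying (\ref{form}) and (\ref{qs}) on $V$.
\end{proposition}

\begin{proof}
Let $\beta$ be small in terms of $\delta$, and take $\eta\le\beta$ from Lemma~\ref{models}. Fix a $\beta$-model for each fat triple in $V$. Lemma~\ref{compare} applies to any two neighbours in $V$.

Let $x\in V$, and let $r>0$ be at most the distance from $x$ to some other point of $V$. By connectedness there are $y,z\in V$ with $d(x,y)=r$ and $d(x,z)=r/2$. We call $\{x,y,z\}$ an \emph{$r$-triple at $x$}. It is fat, with diameter in $[r,3r/2]$.

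Let $\Delta_0\subset V$ be any fat triple containing $x$, and let $r$ be the largest distance from $x$ to its points. For $k\ge1$ choose a $2^{-k}r$-triple $\Delta_k$ at $x$, and let $(w_k,n_k)$ be the model of $\Delta_k$. Consecutive triples are neighbours at $x$. Thus all $w_k$ have the same sign $\sigma(x)$, and
$$|w_k|\ge(1-C\beta)^k|w_0|,\qquad d(n_k(x),n_{k+1}(x))\le C\beta\,2^{-k}r/|w_k|.$$
These distances decrease geometrically. So $n_k(x)$ converges to a point $\varphi(x)\in N$, and
\begin{equation}\label{anchor}
|w_0|\,d(n_0(x),\varphi(x))\le C\beta\diam\Delta_0.
\end{equation}
Two sequences of this kind have terms that are neighbours at $x$ and have arbitrarily large indices. By Lemma~\ref{compare}, neither $\varphi(x)$ nor $\sigma(x)$ depends on the sequence or on $\Delta_0$.

Given distinct $x,y\in V$, take a $d(x,y)$-triple at $x$ containing $y$, with model $(w,n)$. Both $\sigma(x)$ and $\sigma(y)$ are the sign of $w$, so $\sigma$ is constant. By (\ref{anchor}), applied at $x$ and at $y$,
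$$\|S[x,y]-w[\varphi x,\varphi y]\|\le C\beta\,d(x,y).$$
Taking norms, we get
\begin{equation}\label{scale}
\bigl||w|\,d(\varphi x,\varphi y)-d(x,y)\bigr|\le C\beta\,d(x,y).
\end{equation}
Hence $\varphi x\neq\varphi y$ and $\|Sm_{x,y}-\sigma m_{\varphi x,\varphi y}\|\le C\beta$. Applying $T^*$ gives (\ref{form}).

Let $w'$ correspond in the same way to a pair $x,z$, and put $t:=d(x,y)/d(x,z)$. The two triples can be linked by at most $1+|\log_2t|$ passages to a neighbour at $x$. So $|w'/w|\le(1+C\beta)^{1+|\log_2t|}$. Together with (\ref{scale}), this gives (\ref{qs}) if $\beta$ is small enough. Continuity follows from (\ref{qs}) by letting $y\to x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For small $\eps$, Proposition~\ref{map} applies to $V=M$. By (\ref{qs}), if $\varphi z\to\varphi x$ with $x,y$ fixed, then $z\to x$. So $\varphi$ is a homeomorphism onto its image, and we only need to show that it is surjective.

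Let $h:=d(\cdot,\varphi(M))$ and $f:=T^{-1}h$. By (\ref{form}), $L(f)\le\delta L(f)$. Hence $f$ and $h$ are constant, and $\varphi(M)$ is dense in $N$.

Now suppose that $\varphi x_k\to v$. Fix distinct $a,b\in M$ with $\varphi a\neq v$. For large $k$, and for $x_l\neq x_k$, (\ref{qs}) gives
$$d(\varphi a,\varphi b)\le\eta_\delta\left(\frac{d(a,b)}{d(a,x_k)}\right)d(\varphi a,\varphi x_k),\qquad
d(\varphi x_k,\varphi a)\le\eta_\delta\left(\frac{d(x_k,a)}{d(x_k,x_l)}\right)d(\varphi x_k,\varphi x_l).$$
The first inequality shows that $(x_k)$ is bounded. The second then shows that it is a Cauchy sequence. Since $M$ is complete, $v\in\varphi(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Take $\delta=1/5$, and let $\eps$ be so small that Proposition~\ref{map} applies, for $T$ and for $T^{-1}$, to all $K$-triconnected sets. Each such $V\subset M$ gives a map $\varphi_V$. Its range is connected and has more than one point, so it consists of nonisolated points.

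Suppose that $V$ and $V'$ are two such neighbourhoods of $x$. For $y\neq x$ near $x$, (\ref{form}) shows that $m_{\varphi_Vx,\varphi_Vy}$ is within $4/5$ of $\pm m_{\varphi_{V'}x,\varphi_{V'}y}$. By Remark~\ref{bump}, $\varphi_V(x)=\varphi_{V'}(x)$. So the maps $\varphi_V$ define a continuous, locally injective map $\varphi$ from the nonisolated points of $M$ to those of $N$. In the same way $T^{-1}$ gives a map $\psi$ in the opposite direction.

For $y\neq x$ near $x$, apply (\ref{form}) to both maps. It shows that $m_{x,y}$ is within $3/5$ of $\pm m_{\psi\varphi x,\psi\varphi y}$. By Remark~\ref{bump} again, $\psi\varphi x=x$. By symmetry, $\varphi\psi$ is also the identity.
\end{proof}

\section{The case when $M$ is a Banach space}\label{linear}

The map $\varphi$ may stretch different regions by very different factors. When $M$ is a Banach space we can correct this by using the barycentre map of Godefroy and Kalton \cite{GK}, that is, by restricting functionals to the linear functions.

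\begin{proof}[Proof of Theorem~\ref{banach}]
By Lemma~\ref{examples} and Theorem~\ref{main}, we can choose $\eps$, depending only on $\delta$, so that $T$ is $\delta$-standard. Let $\sigma$ and $\varphi:X\to N$ be as in Definition~\ref{standard}. Fix $o\in N$. For $v\in N$, let $\Lambda v\in X^{**}$ be the restriction of $T^*[o,v]$ to $X^*\subset\Lip_0(X)$. If $u=\varphi x$ and $v=\varphi y$ are distinct, then (\ref{form}) gives
\begin{equation}\label{bary}
\left\|\Lambda v-\Lambda u-\sigma\,d(u,v)\,\frac{y-x}{\|y-x\|}\right\|\le\delta\,d(u,v).
\end{equation}

If $T$ is weak$^*$-to-weak$^*$ continuous, then $T^*[o,v]\in\F(X)$, and so $\Lambda v\in X$. If $X$ is a dual space, we compose $\Lambda$ with a projection of norm one from $X^{**}$ onto $X$, which preserves (\ref{bary}). In both cases we have a map $\Lambda:N\to X$ satisfying (\ref{bary}). Since $\varphi$ is onto, the two inequalities of the theorem follow.

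It remains to see that $\Lambda$ is onto. Let $\xi\in X$ and $u=\varphi x\in N$, and suppose that $\zeta:=\xi-\Lambda u\neq0$. The function $t\mapsto d(u,\varphi(x+\sigma t\zeta))$ is continuous on $[0,\infty)$ and vanishes at $0$. By (\ref{qs}) it is unbounded. So it takes the value $\|\zeta\|$ at some $t>0$. By (\ref{bary}), the point $v:=\varphi(x+\sigma t\zeta)$ satisfies
$$d(u,v)=\|\xi-\Lambda u\|,\qquad\|\xi-\Lambda v\|\le\delta\|\xi-\Lambda u\|.$$
Repeating this step, we either reach $\xi$ or obtain a Cauchy sequence in $N$. In the second case $\Lambda$ sends its limit to $\xi$.
\end{proof}

\end{document}
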